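\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Qpb}{\overline{\mathbb{Q}}_p}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\widetilde{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nul}{\mathrm{null}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\lra}{\longrightarrow}
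\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{The weak form of Greenberg's generalized conjecture for totally imaginary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent
Let $\wk$ be the compositum of all $\Zp$-extensions of a number field $k$. The weak form of Greenberg's generalized conjecture asserts that the unramified Iwasawa module of $\wk$, if nonzero, has a nonzero pseudo-null submodule. We prove this for every CM field of degree at least $28$ in which $p$ splits completely. Granting the algebraic independence of $p$-adic logarithms of algebraic numbers, a proof of which has recently been announced, we prove it for every totally imaginary field whose local degrees at $p$ are small compared with its degree. This covers every prime $p$ if the field is Galois over $\Q$ with non-solvable group. Nothing is assumed about class groups or Iwasawa invariants. We also give an application to a conjecture of Yanagisawa.

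\medskip
\noindent Keywords and Phrases: Greenberg's generalized conjecture, pseudo-null module, $p$-adic logarithm.

\smallskip
\noindent Mathematics Subject Classification 2020: 11R23, 11R34, 11J81.
\end{abstract}

\section{Introduction}

Ideal class groups are expected to grow slowly in the compositum $\wk$ of all $\Zp$-extensions of a number field $k$. More precisely, Greenberg's generalized conjecture \cite[Conjecture 3.5]{G01} predicts that the Galois group $X$ of the maximal unramified abelian pro-$p$ extension of $\wk$ is pseudo-null over the Iwasawa algebra of $\Gal(\wk/k)$. In general, it is not even known that any part of $X$ is pseudo-null. The assertion that $X$ has a nonzero pseudo-null submodule whenever $X\neq0$ is called the weak form of the conjecture. It appears in work of Wingberg \cite{Win} and, for totally real fields, of Nguyen Quang Do \cite{NQD}. We refer to it as the \emph{weak conjecture}.

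The full conjecture was proved by Minardi \cite{Min} for imaginary quadratic fields of class number prime to $p$. Fujii \cite{F17} extended this to CM fields in which $p$ splits completely, under further hypotheses on the maximal real subfield. For the weak conjecture over imaginary quadratic fields, Fujii \cite{F14} found a criterion and Murakami \cite{Mur} gave sufficient conditions. Yanagisawa \cite{Yan} has recently taken up the case of CM fields of higher degree. These results require information on a class group or an Iwasawa module, which has to be verified separately for each pair $(k,p)$.

Our aim is to prove the weak conjecture under conditions that involve only the decomposition of $p$ in $k$.

To state the results, let $p$ be any prime and let $k$ be a totally imaginary number field of degree $2r$. Put $\Ga=\Gal(\wk/k)$ and $\La=\Zp\ps{\Ga}$. Let $I$ be the augmentation ideal of $\La$, and let $X_\nul$ be the maximal pseudo-null submodule of $X$. For $v\mid p$, put $n_v=[k_v:\Qp]$. Our first result is unconditional.

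\begin{theorem}[Theorem \ref{thmA}]
Let $k$ be a CM field of degree $2r\geq 28$ in which $p$ splits completely.
\begin{enumerate}
\item[$(a)$] The ideal $\ch_\La(X)$ is not contained in $I$.
\item[$(b)$] We have $\rank_{\Zp}(X_\nul)_\Ga\geq r(r-3)/2$. In particular, the weak conjecture holds for $(k,p)$.
\end{enumerate}
\end{theorem}

For other fields and primes we use the weak $p$-adic Schanuel conjecture. Here and below, $\log$ is the $p$-adic logarithm with $\log p=0$.

\medskip
\textbf{(WS)}: If the logarithms of $x_1,\dots,x_m\in\Qb^\times\subset\Qpb^\times$ are linearly independent over $\Q$, then they are algebraically independent over $\Q$.
\medskip

A proof of \textbf{(WS)} has been announced by OpenAI \cite{OAI}; see the account of Shimizu \cite[Sections 0 and 3]{Shi}. We have not checked that proof, so we mention \textbf{(WS)} wherever it is needed.

\begin{theorem}[Theorem \ref{thmB}]
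Assume \textbf{(WS)}. Let $k$ be any totally imaginary field and $p$ any prime.
\begin{enumerate}
\item[$(a)$] The ideal $\ch_\La(X)$ is not contained in $I$.
\item[$(b)$] If $X_\Ga$ is infinite, then so is $X_\nul$. In particular, the weak conjecture holds for $(k,p)$ whenever
\begin{equation}\label{ineq}
\sum_{v\mid p}n_v(n_v+1)<r(r+1).
\end{equation}
\end{enumerate}
\end{theorem}

Let us comment on the range of these theorems. Inequality (\ref{ineq}) holds if $p$ splits completely and $[k:\Q]\geq8$. It holds for \emph{every} $p$ if $k/\Q$ is Galois with non-solvable group. We also obtain Yanagisawa's conjecture \cite[Conjecture 1.7]{Yan}, unconditionally in degree at least $28$ and under \textbf{(WS)} in the remaining degrees. On the other hand, we do not settle the weak conjecture for all fields. The method gives nothing towards it when $X_\Ga$ is finite, and we do not treat fields with a real place.

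We now describe the proof. A count from central class field theory shows that $X_\Ga$ is infinite under (\ref{ineq}). Such counts are known; see \cite{Fro}, \cite[Lemma 3.9]{F22} and \cite{Oka}. The support of $X$ then contains the trivial character, and the problem is to show that no component of codimension one passes through this point. For this we compute the linear part of a presentation of the second Iwasawa cohomology group. It is a matrix of linear forms on $\Hom(\Ga,\Qpb)$, whose value in the cyclotomic direction is the regulator map of Federer and Gross \cite{FG}. A component of codimension one would force the rank of this matrix to drop on a hypersurface. This step is modelled on the comparison of characteristic and resonance varieties in topology \cite{Lib}.

It therefore suffices to find a projective line on which the rank never drops. For the first theorem, we examine the matrix near characters that are ramified at only two pairs of primes, where Waldschmidt's theorem \cite{Wal} is strong enough. For the second, \textbf{(WS)} lets us treat logarithms as indeterminates, as in Jaulent's work \cite{Jau} on the conjectures of Leopoldt and Gross. If $k$ is not CM, we find the line by degenerating these indeterminates. If $k$ is CM, the rank may drop on the whole anticyclotomic hyperplane. In that case we specialize to a $\Zp^2$-extension and show that the supposed component also contains characters of large finite order, at which the argument succeeds.

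The paper is arranged as follows. Section \ref{sec:alg} contains the algebraic lemmas, and Section \ref{sec:main} states the main results. Section \ref{sec:comp} relates $X$ to Iwasawa cohomology and computes the linear part. The two theorems are proved in Sections \ref{sec:A} and \ref{sec:B}, and Section \ref{sec:ex} gives examples. Section \ref{sec:app} contains two auxiliary lemmas, on logarithms and on induced representations.

\section{Algebraic preliminaries}\label{sec:alg}

In the first lemma, $\Ga\cong\Zp^d$, and $I$ is the augmentation ideal of $\La=\Zp\ps{\Ga}$.

\begin{lemma}\label{null}
Let $A$ be a finitely generated torsion $\La$-module with $\ch_\La(A)\not\subseteq I$. Then $\rank_{\Zp}(A_\nul)_\Ga=\rank_{\Zp}A_\Ga$.
\end{lemma}

\begin{proof}
The associated primes of $A/A_\nul$ have height one and divide $\ch_\La(A)$, so none of them lies in $I$. Hence $A_\nul$ and $A$ have the same localization at $I$. The rank of $A_\Ga$ is the $\Qp$-dimension of $A_I/IA_I$, and likewise for $A_\nul$.
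\end{proof}

By the \emph{maximal minors} of a matrix with $h$ rows we always mean its $h\times h$ minors.

\begin{lemma}\label{initial}
Let $(R,\mathfrak m)$ be a regular local ring. Let $\mathbf M$ be a matrix with entries in $\mathfrak m$, and let $M$ be its image modulo $\mathfrak m^2$, viewed over the associated graded ring. If $0\neq f\in R$ divides all maximal minors of $\mathbf M$, then the initial form of $f$ divides all maximal minors of $M$.
\end{lemma}

\begin{proof}
A maximal minor of $M$ is either zero or the initial form of the corresponding minor of $\mathbf M$. Initial forms are multiplicative, since the graded ring is a domain.
\end{proof}

Next, let $M$ be a matrix of linear forms on a finite-dimensional vector space $V$ over an algebraically closed field. For $\al,\varphi\in V$, we call $\varphi$ a \emph{singular direction at $\al$} if there are row vectors $c\neq0$ and $c'$ with
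\[
cM(\al)=0,\qquad cM(\varphi)+c'M(\al)=0 .
\]
For a nonzero polynomial $F$ on $V$, let $F_\al$ be the lowest nonzero homogeneous part of $\varphi\mapsto F(\al+\varphi)$.

\begin{lemma}\label{second}
Suppose that $F$ divides all maximal minors of $M$. Let $s$ be the dimension of the left kernel of $M(\al)$.
\begin{enumerate}
\item[$(i)$] Every zero of $F_\al$ is a singular direction at $\al$.
\item[$(ii)$] If some direction at $\al$ is not singular, then $\deg F_\al\leq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
After constant row and column operations, $M(\al)=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ with $s$ zero rows. Let $M_1$ be the corresponding lower right block of $M$. Then $\varphi$ is singular if and only if $M_1(\varphi)$ has rank less than $s$. Consider the maximal minors of $M(\al)+M(\varphi)$ that use all columns of the identity block. They have no terms of degree less than $s$ in $\varphi$, and their terms of degree $s$ are the maximal minors of $M_1(\varphi)$. So $F_\al$ divides the latter, which gives both assertions.
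\end{proof}

The last lemma is needed only in Section \ref{sec:B}.

\begin{lemma}\label{laplace}
Let $q_{ab}\in\C$ be given for all distinct $a,b$ in a finite set $J$. Suppose that there are $a_1,a_2\in J$, possibly equal, such that each $a\neq a_1$ has $q_{ab}\neq0$ for some $b\in\{a_1,a_2\}\setminus\{a\}$. Then there are $\mu_b\in\C^\times$ for which every solution of
\[
\sum_{b\neq a}q_{ab}\,\mu_b\,(c_a-c_b)=0\qquad(a\in J)
\]
is constant.
\end{lemma}

\begin{proof}
Take $\mu_{a_1}=1$, take $\mu_{a_2}=\theta$ if $a_2\neq a_1$, and take $\mu_b=\theta^2$ for all other $b$. Normalize $c_{a_1}=0$ and consider the square system indexed by $a\neq a_1$. Divide the equations with $q_{aa_1}=0$ by $\theta$. At $\theta=0$, these become $c_a=c_{a_2}$ and the others become $c_a=0$. If $a_2\neq a_1$, the equation for $a_2$ is of the second kind. So the system is nonsingular at $\theta=0$, and hence for all but finitely many $\theta$.
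\end{proof}

\section{Main results}\label{sec:main}

From now on, $k$ is a totally imaginary field of degree $2r$, and $S$ is its set of primes above $p$. We write $G_S$ for the Galois group of the maximal extension of $k$ unramified outside $S$. We have $\Ga=\Gal(\wk/k)\cong\Zp^d$ with $d\geq r+1$. Let $\Ga_v\subseteq\Ga$ be the decomposition group of $v\in S$. The module $X$ is finitely generated and torsion over $\La$ by \cite{G73}.

For $T\subseteq S$, let $X^T$ be the Galois group of the maximal abelian pro-$p$ extension of $\wk$ which is unramified outside $p$ and in which all primes above $T$ split completely. Thus $X^S$ is a quotient of $X$.

\begin{lemma}\label{count}
We have $\displaystyle\rank_{\Zp}(X^T)_\Ga\geq\binom{r+1}{2}-\sum_{v\in T}\binom{n_v+1}{2}$.
\end{lemma}

\begin{proof}
By the Euler characteristic formula, $H^2(G_S,\Qp/\Zp)$ has corank $d-r-1$. The exact sequence
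\[
\Hom\big((X^\emptyset)_\Ga,\Qp/\Zp\big)\lra H^2(\Ga,\Qp/\Zp)\lra H^2(G_S,\Qp/\Zp)
\]
shows that $(X^\emptyset)_\Ga$ has rank at least $\binom d2-(d-r-1)\geq\binom{r+1}2$.

Let $U_v$ be the maximal abelian pro-$p$ quotient of the kernel of $\Gal(\bar k_v/k_v)\to\Ga_v$. The rank $d_v$ of $\Ga_v$ satisfies $1\leq d_v\leq n_v+1$, since $\wk$ contains the cyclotomic $\Zp$-extension. The local five-term exact sequence gives
\[
\rank_{\Zp}(U_v)_{\Ga_v}\leq\binom{d_v}{2}+n_v+1-d_v\leq\binom{n_v+1}{2}.
\]
Finally, $(X^T)_\Ga$ is the quotient of $(X^\emptyset)_\Ga$ by the images of the groups $(U_v)_{\Ga_v}$ for $v\in T$.
\end{proof}

We can now give the two theorems.

\begin{theorem}\label{thmA}
Let $k$ be a CM field of degree $2r\geq 28$ in which $p$ splits completely.
\begin{enumerate}
\item[$(a)$] The ideal $\ch_\La(X)$ is not contained in $I$.
\item[$(b)$] We have $\rank_{\Zp}(X_\nul)_\Ga\geq r(r-3)/2$. In particular, the weak conjecture holds for $(k,p)$.
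\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmB}
Assume \textbf{(WS)}. Let $k$ be any totally imaginary field and $p$ any prime.
\begin{enumerate}
\item[$(a)$] The ideal $\ch_\La(X)$ is not contained in $I$.
\item[$(b)$] If $X_\Ga$ is infinite, then so is $X_\nul$. In particular, the weak conjecture holds for $(k,p)$ whenever $(\ref{ineq})$ holds.
\end{enumerate}
\end{theorem}

\begin{remark}
In both theorems, (b) follows from (a) by Lemma \ref{null} and by Lemma \ref{count} with $T=S$. So only (a) remains to be proved.
\end{remark}

\section{Comparing Iwasawa modules and Iwasawa cohomology}\label{sec:comp}

Let $H=\varprojlim_L H^2(G_S(L),\Zp(1))$, where $L$ runs over the finite extensions of $k$ in $\wk$ and $G_S(L)$ is the corresponding open subgroup of $G_S$. Kummer theory and the description of the Brauer group give the standard exact sequence
\begin{equation}\label{seq}
0\lra X^S\lra H\lra\bigoplus_{v\in S}\Zp\ps{\Ga/\Ga_v}\lra\Zp\lra0 .
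\end{equation}

\begin{lemma}\label{support}
Every height one prime in the support of $X$ lies in the support of $H$.
\end{lemma}

\begin{proof}
The kernel of $X\to X^S$ is generated by decomposition groups, so it is a quotient of $\bigoplus_v\Zp\ps{\Ga/\Ga_v}$. The module $\Zp$ is pseudo-null since $d\geq2$. Now use (\ref{seq}).
\end{proof}

For a continuous $G_S$-module $V$, let $H^1_c(V)$ be its first cohomology group with compact support. An element is represented by a pair $(z,(x_v)_{v\in S})$, where $z$ is a $1$-cocycle on $G_S$, each $x_v$ lies in $V$, and $z(g)=(g-1)x_v$ on $\Gal(\bar k_v/k_v)$. Pairs are taken modulo those of the form $(\partial x,(x)_v)$ with $x\in V$. There is an exact sequence
\begin{multline}\label{compact}
0\to H^0(G_S,V)\to\bigoplus_{v\in S}H^0(k_v,V)\to H^1_c(V)\\
\to H^1(G_S,V)\to\bigoplus_{v\in S}H^1(k_v,V).
\end{multline}

\begin{lemma}\label{dual}
For every finite-dimensional continuous $\Qp$-representation $V$ of $\Ga$, there is a functorial isomorphism $\Hom_\La(H,V)\cong H^1_c(V)$.
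\end{lemma}

\begin{proof}
First let $V$ be a finite $\La$-module, with Pontryagin dual $V^\vee$. Since $k$ is totally imaginary, $G_S$ has $p$-cohomological dimension at most $2$ \cite[(8.3.18)]{NSW}. Shapiro's lemma and the right exactness of $H^2$ therefore identify $\Hom_\La(H,V)$ with the dual of $H^2(G_S,V^\vee(1))$. This dual is $H^1_c(V)$ by Poitou--Tate duality \cite[Chapter 5]{Nek}. In general, apply this to the finite quotients of a stable lattice, pass to the limit and invert $p$.
\end{proof}

Put $\Phi=\Hom_{\mathrm{cts}}(\Ga,\Qpb)$, and write $\varphi_v$ for the restriction of $\varphi\in\Phi$ to $\Gal(\bar k_v/k_v)$. Let $\chi$ be a character of $\Ga$ of finite order, with values in a finite extension $E$ of $\Qp$. We enlarge $E$ when necessary. Let $R_\chi$ be the localization of $\La\otimes_{\Zp}E$ at the kernel of $\chi$. This is a regular local ring. The map $\gamma\mapsto\chi(\gamma)^{-1}\gamma-1$ identifies $\Ga\otimes E$ with its cotangent space, so the associated graded ring consists of polynomial functions on $\Phi$.

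Choose a minimal presentation matrix $\mathbf M_\chi$ of $H\otimes_\La R_\chi$, with one row for each generator. Its linear part $M_\chi$ is a matrix of linear forms on $\Phi$. The row vectors that multiply $M_\chi$ on the left are the elements of $\Hom_\La(H,E(\chi))=H^1_c(E(\chi))$.

Let $S_\chi=\{v\in S:\chi(\Ga_v)=1\}$. For $V=E(\chi)$ the last map of (\ref{compact}) is injective, because the field cut out by $\chi$ has finite class number. We may therefore regard a row vector as a function $c$ on $S$ which vanishes outside $S_\chi$, taken modulo constants if $\chi=1$. For such $c$ and $\varphi\in\Phi$, put
\[
c\varphi=(c_v\varphi_v)_v\in\bigoplus_{v\in S}H^1(k_v,E(\chi)).
\]
An element of this direct sum is called \emph{global} if it comes from $H^1(G_S,E(\chi))$.

\begin{lemma}\label{linear}
We have $\sum_{i=1}^l c_iM_\chi(\varphi_i)=0$ if and only if $\sum_{i=1}^l c_i\varphi_i$ is global.
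\end{lemma}

\begin{proof}
Let $\Ga$ act on $V=E^l\oplus E$ by
\[
\gamma(x,y)=\chi(\gamma)\Big(x,\ y+\sum_i\varphi_i(\gamma)x_i\Big).
\]
By the definition of $M_\chi$, the first condition says that $(c_1,\dots,c_l):H\to E(\chi)^l$ lifts to $V$. By Lemma \ref{dual}, this means that the class of $(0,(c_{1,v},\dots,c_{l,v})_v)$ lifts to $H^1_c(V)$. After subtracting a coboundary, a lift consists of a cocycle $\psi$ with values in $E(\chi)$ and elements $y_v\in E$ such that
\[
\psi(g)=\sum_i c_{i,v}\varphi_i(g)+(\chi(g)-1)y_v\qquad\big(g\in\Gal(\bar k_v/k_v)\big).
\]
Such data exist exactly when the second condition holds.
\end{proof}

\begin{defn}
An element $\varphi\in\Phi$ is \emph{$\chi$-degenerate} if $c\varphi$ is global for some nonzero row vector $c$, that is, if all maximal minors of $M_\chi(\varphi)$ vanish. A two-dimensional subspace of $\Phi$ is a \emph{$\chi$-regular plane} if it has no nonzero $\chi$-degenerate element. When $\chi=1$, we drop $\chi$ from the terminology and the notation.
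\end{defn}

\begin{proposition}\label{criterion}
If a $\chi$-regular plane exists, then no height one prime in the support of $H$ lies in the kernel of $\chi$. In particular, if a regular plane exists, then $\ch_\La(X)\not\subseteq I$.
\end{proposition}

\begin{proof}
Suppose that $(f)$ is such a prime. It contains the Fitting ideal of $H$, so $f$ divides all maximal minors of $\mathbf M_\chi$. By Lemma \ref{initial}, the zeros of the initial form of $f$ are $\chi$-degenerate. This form has positive degree, so it has a nontrivial zero on every plane, a contradiction. The second assertion follows from Lemma \ref{support}.
\end{proof}

To apply the proposition, we need coordinates on $\Phi$. Embed $k$ in $\Qpb$, let $N$ be its Galois closure there, and put $G=\Gal(N/\Q)$. Let $D\subseteq G$ be the decomposition group of the induced prime $\mathfrak P$ of $N$, and let $j\in G$ be a complex conjugation. The group $G$ acts transitively on $\Sigma=\Hom(k,\Qpb)$. The $D$-orbits are the sets $\Sigma_v$ of embeddings inducing $v\in S$. We write $\bar\si=j\si$, so that $\bar\si\neq\si$.

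Let $W=\Qpb^{\,\Sigma}$ be the permutation module, with basis $(\delta_\si)$ and coordinatewise multiplication. Let $\one$ be the constant vector $1$, and let $W^-$ be the subspace on which $j=-1$. We identify $W^D$ with the space of functions on $S$.

Choose a Minkowski unit $\eta\in N$ fixed by $j$. Its conjugates $g\eta$, for $g\in G/\langle j\rangle$, span $\mathcal O_N^\times\otimes\Q$ and satisfy only the norm relation. Choose also a generator $\pi$ of a positive power of $\mathfrak P$ that is fixed by $D$. Put
\[
Y=\sum_{g\in G}\log(g\eta)\,g^{-1},\qquad P=\sum_{g\in G}\log(g\pi)\,g^{-1}.
\]
These elements of $\Qpb[G]$ have augmentation zero. They satisfy $jY=Y$, and $gP=P$ for $g\in D$.

Let $\tau\in\Sigma_v$ and choose $h\in G$ with $h^{-1}|_k=\tau$. The element $u_v=N_{N/k}(h\pi)$ depends only on $v$ and generates a positive power of $v$. Normalize $\mathrm{ord}_v$ by $\mathrm{ord}_v(u_v)=1$. By local class field theory, a family $(\varphi_v)\in\bigoplus_vH^1(k_v,\Qpb)$ can be written uniquely as
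\[
\varphi_v(x)=\sum_{\si\in\Sigma_v}a_\si\log\si(x)-b_v\,\mathrm{ord}_v(x)\qquad(x\in k_v^\times),
\]
with $(a,b)\in W\times W^D$. Multiplication by $c\in W^D$ sends $(a,b)$ to $(ca,cb)$.

\begin{lemma}\label{coord}
Localization identifies $\Phi$ with $\{(a,b):Ya=0,\ b=Pa\}$.
\end{lemma}

\begin{proof}
By global class field theory, $\Phi$ is the space of families such that $\sum_v\varphi_v(u)=0$ for all $u\in\mathcal O_k[1/p]^\times$. The elements $N_{N/k}(h\eta)$ and $N_{N/k}(h\pi)$ generate a subgroup of finite index in $\mathcal O_k[1/p]^\times$. With $\tau=h^{-1}|_k\in\Sigma_v$, the values of the sum at these elements are $(Ya)_\tau$ and $(Pa)_\tau-b_v$.
\end{proof}

The element $\kappa=(\one,0)\in\Phi$ is, up to sign, the logarithm of the cyclotomic character. If $k$ is a CM field, then $j$ is central in $G$, so it acts on $\Phi$, and $Y$ kills $W^-$. In that case $\Phi=\Phi^+\oplus\Phi^-$ with $\Phi^-=\{(a,Pa):a\in W^-\}$. We note that
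\begin{equation}\label{entry}
\big(P(\delta_\si-\delta_{\bar\si})\big)_v=\log(\si u_v/\bar\si u_v).
\end{equation}
The kernel of $\log$ consists of the rational powers of $p$ times roots of unity. So (\ref{entry}) is nonzero if $k$ is CM and $v$ splits over the maximal real subfield $k^+$.

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

In this section $k$ is a CM field with $r\geq14$ in which $p$ splits completely. We identify $S$ with $\Sigma=\{\si_1,\bar\si_1,\dots,\si_r,\bar\si_r\}$, and we call $\{\si_i,\bar\si_i\}$ the $i$th pair. Let $\xi_i\in\Phi^-$ be the element with $a=\delta_{\si_i}-\delta_{\bar\si_i}$. We work in the subspace $\Phi_0=\Qpb\kappa\oplus\Phi^-$. The components of $\varphi=t\kappa+\sum_l x_l\xi_l$ at $\si_i$ and $\bar\si_i$ are
\begin{equation}\label{components}
\big(t+x_i,\ b_i(\varphi)\big)\quad\text{and}\quad\big(t-x_i,\ -b_i(\varphi)\big),
\end{equation}
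where $b_i(\varphi)=\sum_lP_{il}x_l$ and $P_{il}=\log(\si_lu_{\si_i}/\bar\si_lu_{\si_i})$. Transcendence theory enters only through the following lemma.

\begin{lemma}\label{trans}
\begin{enumerate}
\item[$(i)$] All $P_{il}$ are nonzero, and every $2\times3$ or $3\times2$ submatrix of $(P_{il})$ has rank $2$. In particular, no two of the forms $b_i$ are proportional.
\item[$(ii)$] If the $a$-coordinates of $\psi\in\Phi$ vanish outside four pairs, then $\psi\in\Phi^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $p$ splits completely, the elements $\si u_v$ of $N$ have disjoint nonempty supports, whether we fix $\si$ and vary $v$ or fix $v$ and vary $\si$. A nontrivial product of the quotients occurring in one row, or in one column, thus has valuations of both signs. So the entries of each row, and of each column, are linearly independent over $\Q$. If a $2\times3$ submatrix had rank one, its three columns would be $\Q$-independent solutions of a linear equation with two $\Q$-independent coefficients. This contradicts Lemma \ref{wald}. The same argument applies to the transpose.

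(ii) Suppose that the projection of $\psi$ to $\Phi^+$ is nonzero. It gives a vector $x\neq0$, supported on four indices, with $\sum_ix_i\log\si_i(u)=0$ for all units $u$ of $k^+$. Let $\beta_1,\dots,\beta_m$ be a basis of the $\Q$-span of the $x_i$. Then $m\leq4$ and $x=\sum_q\beta_q\nu_q$, with linearly independent $\nu_q\in\Q^r$ supported on the same indices. By Lemma \ref{wald}, the image of the homomorphism
\[
\mathcal O_{k^+}^\times\lra\Qpb^{\,m},\qquad u\longmapsto\Big(\sum_i\nu_{q,i}\log\si_i(u)\Big)_q
\]
has rank at most $m(m-1)$.

Let $U\subseteq\mathbb R^r$ be the span of the $G$-translates of the $\nu_q$. The orthogonal projector onto $U$ commutes with $G$, so all its diagonal entries equal $\dim U/r$. Since $U$ contains an $m$-dimensional space supported on four coordinates, we get $4\dim U/r\geq m$. If $u$ lies in the kernel of our homomorphism, then each $\prod_i\si_i(u)^{\nu_{q,i}}$ is trivial in $N^\times\otimes\Q$. So the archimedean logarithmic vector of $u$ is orthogonal to $U$. By Dirichlet's theorem, the image has rank at least $\dim U-1$. Hence $mr/4-1\leq m(m-1)$, which forces $r\leq13$, a contradiction.
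\end{proof}

Fix distinct indices $i,l$ and a nonzero $\al\in\langle\xi_i,\xi_l\rangle$. Put
\[
Z(\al)=\{v\in\{1,\dots,r\}\setminus\{i,l\}:b_v(\al)=0\}.
\]
By Lemma \ref{trans}(i), this set has at most two elements. We say that an index $v\notin\{i,l\}$ is \emph{adapted to $(i,l)$} if $P_{il}P_{vv}=P_{iv}P_{vl}$.

\begin{lemma}\label{cone}
Let $F\neq0$ be a polynomial on $\Phi_0$ dividing all maximal minors of $M|_{\Phi_0}$. Then $F_\al$ is a constant times a product of forms $b_v$, where each $v$ lies in $Z(\al)$ and is adapted to $(i,l)$.
\end{lemma}

\begin{proof}
Write $Z=Z(\al)$. An element of $\langle\xi_i,\xi_l\rangle$ is determined by its component at $\si_i$, since $P_{il}\neq0$. Together with Lemma \ref{trans}(ii), this gives the following.
\begin{quote}
$(*)$ Let $\psi\in\Phi$ have $a$-coordinates supported on the pairs $i$ and $l$. If its component at $\si_i$ is a multiple of that of $\al$, then $\psi$ is a multiple of $\al$.
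\end{quote}
The components of $\al$ vanish exactly on the pairs in $Z$. Applying $(*)$ to $\psi=c\al$, we see from Lemma \ref{linear} that the left kernel of $M(\al)$ is represented by the functions supported on these pairs.

Let $\varphi=t\kappa+\sum_q x_q\xi_q$ be a singular direction at $\al$. By Lemma \ref{linear}, there are a function $c\neq0$ supported on the pairs in $Z$ and a function $c'$ such that $\psi=c\varphi+c'\al$ lies in $\Phi$. The $a$-coordinates of $\psi$ are supported on the pairs in $\{i,l\}\cup Z$, so $\psi\in\Phi^-$ by Lemma \ref{trans}(ii). For $v\in Z$, it follows from (\ref{components}) that
\[
c_{\si_v}\big(t+x_v,\ b_v(\varphi)\big)+c_{\bar\si_v}\big(t-x_v,\ -b_v(\varphi)\big)=0 .
\]
The two vectors have determinant $-2t\,b_v(\varphi)$. So $c$ vanishes on the pair $v$ unless $t\,b_v(\varphi)=0$. By Lemma \ref{second}(i), every irreducible factor of $F_\al$ is therefore proportional to $t$ or to some $b_v$ with $v\in Z$.

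The direction $\varphi=\xi_i$ is not singular. Otherwise $(*)$ would make $\psi$ a multiple of $\al$, and then $c=0$ because $b_v(\xi_i)\neq0$ for all $v$. Hence $t$ does not divide $F_\al$.

Now suppose that $b_v$ divides $F_\al$, where $v\in Z$. Choose $\varphi$ with $b_v(\varphi)=0$, with $t$ and $t\pm x_v$ nonzero, and with $b_{v'}(\varphi)\neq0$ for $v'\in Z\setminus\{v\}$. This direction is singular, and the corresponding $c$ is supported on the pair $v$. So $\psi$ lies in $\langle\xi_i,\xi_l,\xi_v\rangle$, has a nonzero coefficient of $\xi_v$, and satisfies $b_v(\psi)=0$. The element $\psi-c'_{\si_i}\al$ has component zero at $\si_i$. It is thus a nonzero element of $\langle\xi_l,\xi_v\rangle$ killed by both $b_i$ and $b_v$. This says that $v$ is adapted to $(i,l)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{criterion}, it suffices to show that the degenerate locus has codimension at least two in $\Phi_0$, since a general plane is then regular. Suppose instead that an irreducible homogeneous polynomial $F$ divides all maximal minors of $M|_{\Phi_0}$.

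An index $v\neq1$ is adapted to $(1,l)$ for at most one $l$, for otherwise the rows $1$ and $v$ of $(P_{il})$ would be proportional on three columns. There are $r-1$ choices for each of $v$ and $l$. So for some $l\neq1$, at most one index is adapted to $(1,l)$.

The polynomial $F$ has a nontrivial zero $\al\in\langle\xi_1,\xi_l\rangle$. By Lemma \ref{cone}, an adapted index $v$ exists, $b_v(\al)=0$, and $F_\al$ is a constant times $b_v^m$ with $m\geq1$. In particular, $\al$ is the only nontrivial zero of $F$ on this plane, up to scaling. So $\lambda\mapsto F(\al+\lambda\xi_1)$ vanishes to order $\deg F$ at $\lambda=0$. Since $b_v(\xi_1)\neq0$, this order also equals $m$. It follows that $F=F_\al$, so $F$ is proportional to $b_v$.

Finally, take a nontrivial zero $\al'$ of $b_v$ on $\langle\xi_1,\xi_v\rangle$. Then $F_{\al'}=F$, and Lemma \ref{cone} makes $b_v$ proportional to some $b_{v'}$ with $v'\neq v$. This contradicts Lemma \ref{trans}(i).
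\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

We assume \textbf{(WS)} throughout this section. Inside the augmentation ideal of $\Q[G]$, let $\mathcal Y$ and $\mathcal P$ be the subspaces fixed under left multiplication by $j$ and by $D$ respectively. We view them as affine spaces over $\Q$. Write $e_G$ and $e_D$ for the averaging idempotents of $G$ and $D$.

\begin{lemma}\label{generic}
The point $(Y,P)$ lies on no proper closed subvariety of $\mathcal Y\times\mathcal P$ defined over $\Qb$. In particular, $\dim\Phi=r+1$.
\end{lemma}

\begin{proof}
Suppose that a product of powers of the $g\pi$ $(g\in G/D)$ and the $g\eta$ $(g\in G/\langle j\rangle)$ has logarithm zero. Then one of its powers is a power of $p$. Valuations show that the exponents of the $g\pi$ are all equal, and then so are those of the $g\eta$. Hence the coordinates of $(Y,P)$ in a rational basis of $\mathcal Y\times\mathcal P$ are linearly independent over $\Q$. By \textbf{(WS)} they are algebraically independent.

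Every element of $\mathcal Y$ maps $W$ into the space of $j$-invariant vectors of mean zero, which has dimension $r-1$. The element $1+j-2e_G$ attains this rank, and hence so does $Y$.
\end{proof}

We first deal with fields that are not CM. Let $\mathcal J$ be the set of orbits of $\langle D,j\rangle$ on $\Sigma$. Let $\al$ be a complex vector on $\Sigma$ with $\al_{\bar\si}=-\al_\si\neq0$ for all $\si$. Write $\al_O$ for its restriction to $O\in\mathcal J$, extended by zero. To each $O$ we attach an embedding $\tau_O\in O$ and a linear form $\lambda_O$ in the coordinates on $O$.

\emph{Type 1: $O$ contains a fixed point of $D$.} Let $\tau=\tau_O$ be one, and put
\[
\lambda_O(w)=w_\tau-(e_Dw)_{\bar\tau}.
\]

\emph{Type 2: $O$ contains no fixed point of $D$.} Form the multigraph whose vertices are the $D$-orbits in $O$, with an edge joining $D\si$ and $D\bar\si$ for each pair $\{\si,\bar\si\}$. Every vertex has degree at least two, so there is a cycle, possibly a loop. We may thus fix $\tau_1,\dots,\tau_l\in O$, lying in distinct pairs, with $D\bar\tau_i=D\tau_{i+1}$ for all $i$ modulo $l$. Put $\tau_O=\tau_1$ and
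\[
\lambda_O(w)=\sum_{i=1}^l\frac{w_{\tau_i}+w_{\bar\tau_i}}{\al_{\tau_i}} .
\]

\begin{lemma}\label{choice}
Suppose that $k$ is not a CM field. There are a vector $\al$ as above and an element $z\in\C[G]$ of augmentation zero such that every solution of
\begin{equation}\label{system}
\sum_{O'\neq O}\lambda_O(z\al_{O'})\,(c_O-c_{O'})=0\qquad(O\in\mathcal J)
\end{equation}
is constant.
\end{lemma}

\begin{proof}
Write $\si\sim\tau$ if there is $\iota\in\mathrm{Aut}(k)$ with $\bar\si=\si\iota$ and $\bar\tau=\tau\iota$. This relation is symmetric and transitive. Since $k$ is not CM, for each $\tau$ there is a $\si$ with $\si\not\sim\tau$.

For $O\neq O'$, regard $q_{OO'}=\lambda_O(z\al_{O'})$ as a function of $(\al,z)$. The condition on the augmentation of $z$ is harmless, since $e_G\al_{O'}=0$. If $O$ has type 1, then $q_{OO'}$ is not identically zero. Indeed, if $\si\in O'$ and $g\si=\tau_O$, then $\lambda_O(g(\delta_\si-\delta_{\bar\si}))\geq1$.

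Now let $O$ have type 2, and suppose that $q_{OO'}$ is identically zero. Let $\tau=\tau_O$ and $\si\in O'$. The vanishing of the coefficient of $\al_\si/\al_\tau$ shows that every $g\in G$ with $g\si=\tau$ satisfies $g\bar\si=\bar\tau$. So the stabilizer of $\si$ fixes $\bar\si$. Hence $\bar\si=\si\iota$ for some $\iota\in\mathrm{Aut}(k)$, and then $\bar\tau=\tau\iota$. Thus $\si\sim\tau_O$ for every $\si\in O'$.

If all orbits have type 1, choose $O_1=O_2$ arbitrarily. Otherwise, let $O_2$ have type 2, choose $\si\not\sim\tau_{O_2}$, and let $O_1$ be the orbit of $\si$. No embedding is related to both $\si$ and $\tau_{O_2}$. So for general $(\al,z)$, the numbers $q_{OO'}$ satisfy the hypothesis of Lemma \ref{laplace} with respect to $O_1,O_2$. Take the $\mu_O$ given by that lemma and replace each $\al_O$ by $\mu_O\al_O$. This multiplies $q_{OO'}$ by $\mu_{O'}$ and by a nonzero factor depending only on $O$, which proves the assertion.
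\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} when $k$ is not CM]
Let $\mathcal U\subseteq\mathcal Y\times\mathcal P$ be the open set of pairs $(Y',P')$ such that $Y'$ has kernel of dimension $r+1$ on $W$. Let $\mathcal Z\subseteq\mathcal U\times\PP(W)$ consist of the triples $(Y',P',a)$ with $Y'a=0$ for which
\begin{equation}\label{degen}
Y'(ca)=0,\qquad P'(ca)=c\,P'a
\end{equation}
has a nonconstant solution $c\in W^D$. This is a closed set defined over $\Q$. By Lemma \ref{coord}, its fibre at $(Y,P)$ is the degenerate locus in $\PP(\Phi)$. By Proposition \ref{criterion}, we want this fibre to have dimension at most $r-2$. By Lemma \ref{generic} and the upper semicontinuity of fibre dimension, it is enough to find one geometric point $(Y',P')$ of $\mathcal U$ whose fibre misses a line in $\PP(\ker Y')$.

We work over the field of Puiseux series in $\eps$ over $\C$, with valuation ring $\mathcal O$. Take $\al$ and $z$ from Lemma \ref{choice}, and put
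\[
y=1+\eps z,\qquad Y'=(1+j-2e_G)\,y^{-1},\qquad P'=e_G-e_D+\eps^2e_Dz .
\]
Then $(Y',P')\in\mathcal U$, and $\ker Y'$ contains $\one$ and $y\al$. Suppose that (\ref{degen}) holds for some $a=t\one+s\,y\al\neq0$ and some nonconstant $c$. We may scale so that $t,s\in\mathcal O$ and one of them is a unit. After adding a constant to $c$ and scaling, we may also assume that $c$ has entries in $\mathcal O$ and that its reduction $c^0$ is nonconstant.

The operator $e_D$ commutes with multiplication by $c$. Write $e_G(ca)=t'\one$. Then the second equation of (\ref{degen}) reads
\[
tc-t'\one=\eps^2e_D\big(z(ca)-c\cdot za\big).
\]
Comparing two coordinates at which $c^0$ differs, we find $t\in\eps^2\mathcal O$, and then $t'\in\eps^2\mathcal O$. So we may take $s=1$. Put $w=c^0\cdot z\al-z(c^0\al)$. Dividing by $\eps^2$ and reducing, we get
\begin{equation}\label{first}
e_Dw\in\C\one+\C c^0 .
\end{equation}

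The first equation of (\ref{degen}) says that $(1+j)y^{-1}(ca)=2t'\one$. Also,
\[
y^{-1}(ca)\equiv c\al+\eps\big(c\cdot z\al-z(c\al)\big)\pmod{\eps^2}.
\]
It follows that $c_\si-c_{\bar\si}\in\eps\mathcal O$ for every $\si$, and that
\begin{equation}\label{secondeq}
\frac{c_\si-c_{\bar\si}}{\eps}\quad\text{reduces to}\quad-\frac{w_\si+w_{\bar\si}}{\al_\si}.
\end{equation}
In particular, $c^0$ is constant on each $O\in\mathcal J$.

We claim that $\lambda_O(w)=0$ for all $O$. For type 1, this follows from (\ref{first}). For type 2, the $D$-invariance of $c$ gives $\sum_i(c_{\tau_i}-c_{\bar\tau_i})=0$, and we apply (\ref{secondeq}). On $O$, the vector $w$ agrees with $\sum_{O'}(c^0_O-c^0_{O'})\,z\al_{O'}$. So $c^0$ is a nonconstant solution of (\ref{system}), a contradiction. The line through $\one$ and $y\al$ therefore misses the fibre.
\end{proof}

From now on, $k$ is a CM field. By Lemma \ref{generic} we have $\Phi=\Qpb\kappa\oplus\Phi^-$. So every $(a,b)\in\Phi$ satisfies
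\begin{equation}\label{parity}
a+ja\in\Qpb\one,\qquad jb=-b .
\end{equation}
The words split and non-split refer to $k/k^+$. Choose $v_1\in S$, non-split if possible. Let $T$ be the set of non-split primes of $S$ other than $v_1$, and put $s=|T|$. Non-split primes have $n_v\geq2$, so $s\leq r-1$.

The elements of $\Phi^-$ that are unramified outside $v_1$ and its conjugate form a subspace defined over $\Qp$. By (\ref{entry}), a general element of this subspace has $b_v\neq0$ at every split $v$. It also has pairwise distinct $a$-coordinates on $\Sigma_{v_1}\cup j\Sigma_{v_1}$. We fix a surjection $\al:\Ga\to\Zp$ in this subspace with both properties. Its component $\al_v$ vanishes exactly for $v\in T$.

\begin{lemma}\label{plane}
\begin{enumerate}
\item[$(i)$] If $t\neq0$, then $t\kappa+u\al$ is not degenerate.
\item[$(ii)$] The left kernel of $M(\al)$ is represented by the functions supported on $T$.
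\item[$(iii)$] The direction $\kappa$ at $\al$ is not singular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $c(t\kappa+u\al)\in\Phi$. If $u\neq0$, the second condition of (\ref{parity}) gives $jc=c$, and the first then shows that $2tc$ is constant. If $u=0$, we may subtract a constant so that $c\in W^-\cap W^D$, and we have $Pc=0$. The element $e_D(1-j)$ of $\mathcal P$ is injective on $W^-\cap W^D$. By Lemma \ref{generic} so is $P$, and hence $c=0$.

(ii) Suppose that $c\al\in\Phi$. As before, $jc=c$. Subtracting a constant, we may assume that $c$ vanishes at $v_1$ and its conjugate. Then $c\al$ has $a=0$, so $c\al=0$ by Lemma \ref{coord}, and $c$ is supported on $T$. The converse is clear.

(iii) We may assume that $T\neq\emptyset$, so that $v_1$ is non-split. Suppose that $c\kappa+c'\al=(a,b)$ lies in $\Phi$, with $c$ supported on $T$. Then $a+ja$ vanishes on $\Sigma_{v_1}$ and equals $2c_v$ on $\Sigma_v$ for $v\in T$. By (\ref{parity}), $c=0$.
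\end{proof}

If $T=\emptyset$, then $\langle\kappa,\al\rangle$ is a regular plane and the theorem follows. So assume that $T\neq\emptyset$, and put $\La_\al=\Zp\ps{\Ga/\ker\al}$.

\begin{lemma}\label{special}
Let $(f)\subseteq I$ be a height one prime in the support of $H$. Then $f$ maps to zero in $\La_\al$.
\end{lemma}

\begin{proof}
Let $\Ga'\cong\Zp^2$ be the quotient of $\Ga$ cut out by $\kappa$ and $\al$. Let $R'$ be the localization of $\Zp\ps{\Ga'}$ at its augmentation ideal. Let $\Delta$ be the greatest common divisor in $R'$ of the images of the maximal minors of $\mathbf M$. It is nonzero by Lemma \ref{plane}(i). By Lemma \ref{initial}, its initial form divides the maximal minors of $M(t\kappa+u\al)$. By Lemma \ref{plane}(i), this form is a constant times $t^e$ for some $e$. Lemma \ref{second}(ii) and the rest of Lemma \ref{plane} give $e\leq s$.

On the other hand, $v_1\notin T$, and $\al$ vanishes on $\Ga_v$ for $v\in T$. So (\ref{seq}) gives a surjection $H\to\La_\al^s$. Let $\gamma$ generate the kernel of $\al$ on $\Ga'$. Comparing Fitting ideals, we see that $(\gamma-1)^s$ divides $\Delta$. Hence $\Delta$ is a unit times $(\gamma-1)^s$. The image of $f$ in $R'$ is a non-unit dividing $\Delta$, so it is divisible by $\gamma-1$. Since $\La_\al$ embeds in $R'/(\gamma-1)$, the lemma follows.
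\end{proof}

\begin{lemma}\label{highorder}
Let $\zeta$ be a root of unity of sufficiently large $p$-power order, and put $\chi=\zeta^\al$. Then a $\chi$-regular plane exists.
\end{lemma}

\begin{proof}
If the order of $\zeta$ is large, then $S_\chi=T$. Let $L/k$ be the cyclic extension cut out by $\chi$, and let $W_L$, $Y_L$, $\mathcal Y_L$ be the analogues for $L$ of $W$, $Y$, $\mathcal Y$. The restrictions to $L$ of the classes in $H^1(G_S,\Qpb(\chi))$ have $a$-coordinates in a single eigenspace $W_\chi\subseteq W_L$ of $\Gal(L/k)$. These coordinates are killed by $Y_L$. The space $W_\chi$ is defined over $\Qb$, and as a representation of $\Gal(\Qb/\Q)$ it is induced from $\chi^{\pm1}$. By Lemma \ref{irred}, we may assume that it is irreducible. Complex conjugation permutes its $2r$ defining lines without fixed points, so its fixed subspace $W_\chi^+$ has dimension $r$.

Choose $a_0\in W^-$ with nonzero rational coordinates. Let $\Pi\subseteq\Phi$ be the plane whose $a$-coordinates are spanned by $\one$ and $a_0$. For $v\in T$, let $w$ be the prime of $L$ above $v$ used to localize, so that $L_w=k_v$ and $\Sigma_w=\Sigma_v$. For $a\in W$, let $\Theta_v(a)$ be the unique vector of $W_\chi$ that is supported above $\Sigma_v$ and agrees with $a$ on $\Sigma_w$. If $\varphi=(a,b)\in\Pi$ and $c\varphi$ is global, then
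\begin{equation}\label{kernel}
Y_L\Big(\sum_{v\in T}c_v\Theta_v(a)\Big)=0 .
\end{equation}
For $\varphi\neq0$, each $\Theta_v(a)$ is nonzero, because $\Sigma_v$ is stable under $j$. These vectors have disjoint supports. So $(c,a)\mapsto\sum_vc_v\Theta_v(a)$ defines a morphism $\PP^{s-1}\times\PP^1\to\PP(W_\chi)$. Its image $\mathcal V$ is defined over $\Qb$ and has dimension at most $s\leq r-1$.

Since $W_\chi$ is irreducible and nontrivial, Burnside's theorem shows that $\mathcal Y_L$ maps onto $\Hom(W_\chi,W_\chi^+)$. A general subspace of codimension $r$ misses $\mathcal V$. So the elements of $\mathcal Y_L$ whose kernel meets $\mathcal V$ form a proper closed subset defined over $\Qb$. By Lemma \ref{generic} for $L$, it does not contain $Y_L$. Thus (\ref{kernel}) is impossible for nonzero $c$ and $\varphi$, and $\Pi$ is $\chi$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} when $k$ is CM]
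We have already treated the case $T=\emptyset$. If $\ch_\La(X)\subseteq I$, then Lemma \ref{support} gives a height one prime $(f)\subseteq I$ in the support of $H$. By Lemma \ref{special}, $f$ lies in the kernel of every character $\zeta^\al$. This contradicts Lemma \ref{highorder} and Proposition \ref{criterion}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Fields with small local degrees}

Let $m$ be the largest of the $n_v$. The left side of (\ref{ineq}) is at most $2r(m+1)$, so (\ref{ineq}) holds as soon as
\begin{equation}\label{simple}
[k:\Q]>4m+2 .
\end{equation}
Under \textbf{(WS)}, the weak conjecture therefore holds for every totally imaginary field of degree at least $8$ in which $p$ splits completely. Without \textbf{(WS)}, Theorem \ref{thmA} shows that each CM field of degree at least $28$ satisfies it for a set of primes of positive density.

\subsection{Galois fields}

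\begin{corollary}
Assume \textbf{(WS)}, and let $k$ be a totally imaginary Galois extension of $\Q$. Then $X_\nul$ is infinite in each of the following cases.
\begin{enumerate}
\item[$(i)$] There are at least seven primes of $k$ above $p$.
\item[$(ii)$] The group $\Gal(k/\Q)$ is not solvable, and $p$ is arbitrary.
\end{enumerate}
\end{corollary}

\begin{proof}
If there are $g$ primes above $p$, then $[k:\Q]=gm$, and (\ref{simple}) reads $m(g-4)>2$. This proves (i). The decomposition group $D$ is solvable and has index $g$. If $g\leq4$, the action on $G/D$ maps $G$ to $S_4$ with solvable kernel, so $G$ is solvable. In case (ii) we thus have $g\geq5$ and $gm\geq60$, and hence $m(g-4)>2$.
\end{proof}

For instance, case (ii) applies to the splitting field of $x^5-x-1$.

\subsection{Ramification along a CM type}

Let $k$ be a CM field of degree at least $4$, and let $p$ be an odd prime that splits completely in $k$. Let $\Xi\subseteq S$ contain exactly one prime from each conjugate pair. Write $X_\Xi$ for the Galois group of the maximal abelian pro-$p$ extension of $\wk$ unramified outside $\Xi$. Yanagisawa \cite[Conjecture 1.7]{Yan} conjectured that this extension is never unramified, that is, the surjection $X_\Xi\to X$ is never an isomorphism.

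\begin{corollary}
Yanagisawa's conjecture holds if $[k:\Q]\geq28$. Under \textbf{(WS)}, it holds in every degree.
\end{corollary}

\begin{proof}
The module $X_\Xi$ maps onto $X^{S\setminus\Xi}$. By Lemma \ref{count}, $(X_\Xi)_\Ga$ has rank at least $\binom{r+1}2-r\geq1$. If $X_\Xi\cong X$, then $X_\nul\neq0$ by Lemma \ref{null} and part (a) of Theorem \ref{thmA} or \ref{thmB}. But $X_\Xi$ has no nonzero pseudo-null submodule, by \cite[Lemma 3.6]{Yan}.
\end{proof}

\section{Appendix}\label{sec:app}

Let $\mathcal L\subseteq\Qpb$ be the $\Q$-vector space of logarithms of nonzero algebraic numbers. We use the theorem of Waldschmidt and Masser \cite{Wal} in the following form (see \cite{Das}). Let $A$ be an $m\times n$ matrix with entries in $\mathcal L$ and rank less than $mn/(m+n)$. Then invertible row and column operations over $\Q$ produce a zero block of some size $m'\times n'$ with $m'/m+n'/n>1$. The next lemma is a known consequence (compare Emsalem \cite{Ems}), and we include the deduction.

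\begin{lemma}\label{wald}
Let $\beta_1,\dots,\beta_m\in\Qpb$ be linearly independent over $\Q$. The solutions of $\sum_i\beta_i\ell_i=0$ in $\mathcal L^m$ form a $\Q$-vector space of dimension at most $m(m-1)$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Suppose that there are $n>m(m-1)$ independent solutions, and take them as the columns of $A$. Then $\rank A\leq m-1<mn/(m+n)$, so we obtain a zero block as above. We have $m',n'\geq1$, and $m'<m$ since the columns are independent over $\Q$. The $n'$ columns through the block are independent solutions of an equation of the same kind in $m-m'$ unknowns. Hence $n'\leq(m-m')(m-m'-1)$. But $n'>n(m-m')/m>(m-1)(m-m')$, a contradiction.
\end{proof}

\begin{lemma}\label{irred}
Let $\al:\Ga\to\Zp$ be a homomorphism whose coordinate vector $a\in W$ takes some value exactly once. If $\zeta$ is a root of unity of sufficiently large $p$-power order, then the representation of $\Gal(\Qb/\Q)$ induced from $\zeta^\al$ is absolutely irreducible.
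\end{lemma}

\begin{proof}
For $\si\in\Sigma$, let $\al^\si:\Gal(\Qb/N)\to\Zp$ be the pullback of $\al$ along $\si:k\to N$. Its $a$-coordinate at the embedding $g\in G$ is $a_{g\si}$. Given $\si\neq\si'$, choose $g$ such that $a$ takes the value $a_{g\si}$ only once. Then $a_{g\si}\neq a_{g\si'}$, so $\al^\si\neq\al^{\si'}$. The characters $\zeta^{\al^\si}$ are therefore distinct when the order of $\zeta$ is large. The induced representation restricts to their direct sum, and $\Gal(\Qb/\Q)$ permutes them transitively. Hence it is irreducible.
\end{proof}

\begin{thebibliography}{99}\footnotesize

\bibitem{Das} S. Dasgupta, Ranks of matrices of logarithms of algebraic numbers, I: the theorems of Baker and Waldschmidt--Masser, Essential Number Theory 2 (2023), 93--138.

\bibitem{Ems} M. Emsalem, Sur les id\'eaux dont l'image par l'application d'Artin dans une $\Zp$-extension est triviale, J. Reine Angew. Math. 382 (1987), 181--198.

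\bibitem{FG} L. J. Federer and B. H. Gross, Regulators and Iwasawa modules (with an appendix by W. Sinnott), Invent. Math. 62 (1981), 443--457.

\bibitem{Fro} A. Fr\"ohlich, Central extensions, Galois groups, and ideal class groups of number fields, Contemp. Math. 24, Amer. Math. Soc., 1983.

\bibitem{F14} S. Fujii, On restricted ramifications and pseudo-null submodules of Iwasawa modules for $\Zp^2$-extensions, J. Ramanujan Math. Soc. 29 (2014).

\bibitem{F17} S. Fujii, On Greenberg's generalized conjecture for CM-fields, J. Reine Angew. Math. 731 (2017), 259--278.

\bibitem{F22} S. Fujii, On families of imaginary abelian fields with pseudo-null unramified Iwasawa modules, New York J. Math. 28 (2022); arXiv:2107.11488.

\bibitem{G73} R. Greenberg, The Iwasawa invariants of $\Gamma$-extensions of a fixed number field, Amer. J. Math. 95 (1973), 204--214.

\bibitem{G01} R. Greenberg, Iwasawa theory---past and present, Adv. Stud. Pure Math. 30 (2001), 335--385.

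\bibitem{Jau} J.-F. Jaulent, Sur l'ind\'ependance $\ell$-adique de nombres alg\'ebriques, J. Number Theory 20 (1985), 149--158.

\bibitem{Lib} A. Libgober, First order deformations for rank one local systems with a non-vanishing cohomology, Topology Appl. 118 (2002), 159--168.

\bibitem{Min} J. Minardi, Iwasawa modules for $\Zp^d$-extensions of algebraic number fields, thesis, University of Washington, 1986.

\bibitem{Mur} K. Murakami, Weak Greenberg's generalized conjecture for imaginary quadratic fields, arXiv:2010.04988.

\bibitem{Nek} J. Nekov\'a\v{r}, Selmer complexes, Ast\'erisque 310 (2006).

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, Cohomology of number fields, 2nd ed., Springer, 2008.

\bibitem{NQD} T. Nguyen Quang Do, Sur la conjecture faible de Greenberg dans le cas ab\'elien $p$-d\'ecompos\'e, Int. J. Number Theory 2 (2006), 49--64.

\bibitem{Oka} K. Okano, On the triviality of the unramified Iwasawa modules of the maximal multiple $\Zp$-extensions, arXiv:2406.01892.

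\bibitem{OAI} OpenAI, preprint announcing a proof of the weak $p$-adic Schanuel conjecture (2026), Theorem 1.1; reference [OAI1] of \cite{Shi}.

\bibitem{Shi} R. Shimizu, The pro-$p$ anabelian geometry of number fields with a complex prime, arXiv:2612.29355.

\bibitem{Wal} M. Waldschmidt, Transcendance et exponentielles en plusieurs variables, Invent. Math. 63 (1981), 97--127.

\bibitem{Win} K. Wingberg, Free pro-$p$ extensions of number fields, preprint.

\bibitem{Yan} T. Yanagisawa, On pseudo-null Iwasawa modules, restricted ramification, and Non-freeness Conjecture over CM-fields, arXiv:2611.34038.

\end{thebibliography}
\end{document}
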